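\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{proof}{\noindent\textbf{Proof.}}{\hfill$\Box$\par\medskip}
\newenvironment{proofof}[1]{\noindent\textbf{Proof of #1.}}{\hfill$\Box$\par\medskip}

\title{\textbf{A Short Proof of the Stretch Factor of\\
$L_1$- and $L_\infty$-Delaunay Triangulations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bonichon, Gavoille, Hanusse and Perkovi\'c showed that the worst-case
stretch factor of $L_1$- and $L_\infty$-Delaunay triangulations is
$\sqrt{4+2\sqrt2}\approx 2.61$. We give a shorter proof of their theorem
in its full form: in an $L_\infty$-Delaunay triangulation, two points whose
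coordinates differ by $x$ and $y\le x$ are joined by a path of length at
most $(1+\sqrt2)x+y$. The proof moves one empty square from the first point
towards the second, and needs only the empty-square definition of an edge.

The same argument gives the tight upper bounds for rectangle and
parallelogram Delaunay graphs, which were previously proved separately.
\end{abstract}

\section{Introduction}

The Delaunay triangulation of a finite planar point set joins two points
when some circle through them encloses no other point. Replacing circles by
the scaled translates of another convex shape gives a whole family of
geometric graphs. A basic question about each of them is how much longer a
shortest path can be than the segment between its ends. The largest such
ratio is the stretch factor of the graph.

The first answer was given for squares, the balls of the $L_1$- and
$L_\infty$-metrics. Chew~\cite{Chew86} proved an upper bound of $\sqrt{10}$
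for them, and later a bound of $2$ for equilateral triangles~\cite{Chew89}.
For circles, a sequence of upper bounds~\cite{DFS90,KG92,Xia13} has recently
reached $1.5949$~\cite{MCD26}, and a determination of the exact value has
been announced~\cite{Ram26}.

In 2012, Bonichon, Gavoille, Hanusse and Perkovi\'c~\cite{BGHP12} settled
the case of squares. Tight bounds followed for regular
hexagons~\cite{DPT17}, rectangles~\cite{RSSW23} and
parallelograms~\cite{BDN23}; see Table~\ref{ta:related}. The last two
results contain the theorem for squares, and their proofs extend the
original one.

\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llr}
\textbf{Paper} & \textbf{Empty shape} & \textbf{Upper bound}\\ \hline\hline
\cite{MCD26} & circle & $1.5949$\\ \hline
\cite{Chew89} & equilateral triangle & $2$ (tight)\\ \hline
\cite{DPT17} & regular hexagon & $2$ (tight)\\ \hline
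\cite{Chew86} & square & $\sqrt{10}$\\ \hline
\cite{BGHP12}, reproved here & square & $\sqrt{4+2\sqrt2}$ (tight)\\ \hline
\cite{RSSW23,BDN23}, reproved here & rectangle, parallelogram &
Corollary~\ref{co:para} (tight)\\ \hline\hline
\end{tabular}
\end{center}
\caption{Some upper bounds on the stretch factor of Delaunay graphs.}
\label{ta:related}
\end{table}

The proof in~\cite{BGHP12} is an induction with two branches. If the
rectangle spanned by the two points $a,b$ is not empty, it is cut into three
regions. If it is empty, the triangles crossed by $[ab]$ are classified by
the positions of their vertices on their circumscribed squares, and a
potential is propagated up to the first crossed edge of slope in $[-1,1]$.
That edge is reached through an earlier ``promising'' vertex and a ``maximal
high'' or ``maximal low'' path. It is left through another monotone path,
after which induction applies. We know of no earlier proof of the tight
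bound that departs from this scheme.

\paragraph{Our contributions.}

We prove the same inequality with three short lemmas. The main new step is
to bound the distance from \emph{any} point of an empty square to \emph{any}
point level with that square (Lemma~\ref{le:level}). We apply this bound at
both ends of an edge, once towards $a$ and once towards $b$. This shows that
a smallest counterexample has no edge of slope in $[-1,1]$ passing from
above $a$ and $b$ to below them (Lemma~\ref{le:steep}). Inductive squares,
promising vertices and maximal paths are then no longer needed.

It remains to push an empty square from $a$ towards $b$
(Lemma~\ref{le:advance}). By Lemma~\ref{le:steep}, the square can always be
held by one point on its top side and one on its bottom side, so a single
computation maintains the potential. A point in the rectangle spanned by $a$
and $b$ just ends the motion, and the partition into three regions
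disappears as well. Triangles and planarity are never used. In particular,
it does not matter that $[ab]$ may leave the triangulated region, a
difficulty handled in~\cite{BDN23} by adding distant points.

Several ingredients come from~\cite{BGHP12}: the inequality to be proved,
the induction on the $L_\infty$-distance, the distinction between gentle and
steep edges, and the two-path potential with the averaging step that
exploits it. Our inequality~\eqref{eq:anchor} is their potential, rewritten
for the only configuration we need. Lemma~\ref{le:level} generalizes the way
they combine their Lemma~7 with induction, and the lower bound example is
theirs. Following a sequence of empty squares goes back to
Chew~\cite{Chew86}. None of these results is assumed below.

\section{Preliminaries}

Let $P$ be a finite set of points in the plane. A point $u$ has coordinates
$(x_u,y_u)$. We write $d_x(u,v)=|x_u-x_v|$ and $d_y(u,v)=|y_u-y_v|$, and we
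denote by $d_1$, $d_2$ and $d_\infty$ the usual metrics. The closed
axis-parallel rectangle with opposite corners $u,v$ is $R(u,v)$. The pair
$(u,v)$ is \emph{gentle} if $d_y(u,v)\le d_x(u,v)$, and \emph{steep}
otherwise.

A \emph{square} is always closed and axis-parallel, and its sides are called
N, E, S and W. It is \emph{empty} if no point of $P$ lies in its interior.
The \emph{$L_\infty$-Delaunay triangulation} $T$ of $P$ joins two points of
$P$ whenever some empty square contains both. Edges have their Euclidean
length, and $d_T$ is the shortest-path distance (infinite if there is no
path). The \emph{stretch factor} of $T$ is the maximum of $d_T/d_2$ over
pairs of distinct points. For the upper bound, all we need about lengths is
that every edge $(u,v)$ satisfies
\begin{equation}\label{eq:edge}
d_T(u,v)\le d_1(u,v)\qquad\text{and}\qquad
d_T(u,v)\le\sqrt2\,d_\infty(u,v).
\end{equation}
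The $L_1$-Delaunay triangulation is defined in the same way with squares
turned by $45^\circ$, so a rotation transfers every statement on stretch
factors to it.

As in~\cite{BGHP12}, we assume that the points of $P$ have distinct
abscissas and distinct ordinates. Their other general position assumption,
that no square has four points of $P$ on its boundary, is not needed for the
upper bound.

For completeness, we first prove the lower bound, with a variant of their
two-column example.

\begin{proposition}[\cite{BGHP12}]\label{pr:lower}
There are point sets in general position whose $L_\infty$-Delaunay
triangulations have stretch factors at least $\sqrt{4+2\sqrt2}-\varepsilon$,
for any given $\varepsilon>0$.
\end{proposition}

\begin{proof}
Let $y=\sqrt2-1$, $a=(0,0)$, $b=(1,y)$ and $n>6$. Let $P$ consist of the two
columns $p_i=a+iv$ and $q_i=b-iv$, for $0\le i\le n$, where $v=(1/n^2,2/n)$.
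As $y$ is irrational, no coordinate is repeated. Four points on the boundary
of a square would lie one on each side, two from each column. The W and E
points would form a gentle pair and so belong to different columns, and
hence so would the N and S points. The side length would then be both
rational and irrational. So $P$ is in general position.

Put $m=1-6/n$. Every edge $(p_i,q_j)$ has $d_x(p_i,q_j)\ge1-2/n\ge m$, and
we claim that $y_{p_i}-y_{q_j}\ge m$. If $i=n$ or $j=n$, this difference is
at least $2-y>1$. Otherwise, take an empty square containing $p_i$ and
$q_j$. The abscissas of $p_{i+1}$ and $q_{j+1}$ lie strictly between those
of $p_i$ and $q_j$. So $p_{i+1}$ is on or above the N side, and $q_{j+1}$ is
on or below the S side. Hence $y_{p_i}-y_{q_j}+4/n\ge1-2/n$, as claimed.

Any path from $a$ to $b$ takes an edge from some $p_i$ to some $q_j$. This
edge has length at least $\sqrt2\,m$, and the other edges must climb by at
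least $m+y$ in total. Thus $d_T(a,b)/d_2(a,b)$ is at least
$((1+\sqrt2)m+y)/\sqrt{1+y^2}$, which tends to $\sqrt{4+2\sqrt2}$ as $n$
grows.
\end{proof}

\section{Main result}\label{se:main}

\begin{theorem}[\cite{BGHP12}]\label{th:main}
Let $a,b\in P$, and let $x$ be the larger and $y$ the smaller of $d_x(a,b)$
and $d_y(a,b)$. Then
\[
d_T(a,b)\le(1+\sqrt2)x+y.
\]
\end{theorem}

\begin{corollary}
The worst-case stretch factor of $L_1$- and $L_\infty$-Delaunay
triangulations is exactly $\sqrt{4+2\sqrt2}$.
\end{corollary}

\begin{proof}
The Cauchy--Schwarz inequality gives
$(1+\sqrt2)x+y\le\sqrt{4+2\sqrt2}\,\sqrt{x^2+y^2}$, and
Proposition~\ref{pr:lower} gives the matching lower bound.
\end{proof}

Suppose that Theorem~\ref{th:main} is false. For the rest of this section,
fix a counterexample $a,b\in P$ with $d_\infty(a,b)$ as small as possible.
After a translation and a symmetry of the square, $a=(0,0)$ and $b=(x,y)$
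with $0<y\le x$. Define
\[
w(p,q)=(1+\sqrt2)\,d_x(p,q)+d_y(p,q).
\]
The choice of $a$ and $b$ means that
\begin{align}
d_T(a,b)&>w(a,b),\label{eq:counter}\\
d_T(p,q)&\le d_1(p,q)+\sqrt2\,d_\infty(p,q)
\qquad\text{for all $p,q\in P$ with }d_\infty(p,q)<x.\label{eq:ind}
\end{align}
For a gentle pair, the right-hand side of~\eqref{eq:ind} is $w(p,q)$.

We call $[0,x]\times\mathbb R$ \emph{the strip}. A point $p\in P$ is
\emph{high} if $y_p>y$, \emph{low} if $y_p\le0$, and \emph{middle}
otherwise. So $a$ is low and $b$ is middle.

\begin{definition}
Consider an empty square inside the strip, with a high point $h$ on its N
side and a low point $l$ on its S side. Let $s=y_h-y_l$ be its side length
and $t$ the abscissa of its E side. The square is \emph{anchored}, with
\emph{anchors} $h$ and $l$, if
\begin{equation}\label{eq:anchor}
d_T(a,h)+d_T(a,l)+s\le x_h+x_l+2t.
\end{equation}
\end{definition}

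The contradiction will come from the following lemma.

\begin{lemma}\label{le:advance}
An anchored square exists. Moreover, if some anchored square has anchors
$h,l$, then another has anchors $h',l'$ with $x_{h'}+x_{l'}>x_h+x_l$.
\end{lemma}

Its proof rests on two facts. The first extends the bound $w$ from gentle
pairs to certain steep ones.

\begin{lemma}\label{le:level}
Let $p,q\in P$ with $d_x(p,q)<x$. If an empty square $S$ contains $p$ and
meets the horizontal line through $q$, then $d_T(p,q)\le w(p,q)$.
\end{lemma}

\begin{proof}
We use induction on $d_x(p,q)$. If $q\in S$, apply~\eqref{eq:edge}, and if
$(p,q)$ is gentle, apply~\eqref{eq:ind}. So let $(p,q)$ be steep, with $q$
east of $S$, say.

Let $Q\subseteq S$ be the square whose horizontal sides have ordinates $y_p$
and $y_q$ and whose E side lies on that of $S$. Slide $Q$ east until its E
side contains a point $c\ne p$ of $P$ (Figure~\ref{fi:moves}a). This happens
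at the latest when it reaches $q$, so $c\in R(p,q)$. The square $Q$ is still
empty, and it contains $p$ because $0<x_c-x_p\le d_x(p,q)<d_y(p,q)$. Hence
$(p,c)$ is an edge. The induction hypothesis applies to $c$, $q$ and $Q$,
and gives
\[
d_T(p,q)\le d_1(p,c)+w(c,q)\le w(p,c)+w(c,q)=w(p,q).
\]
\end{proof}

\begin{lemma}\label{le:steep}
Every edge that joins a high point and a low point of the strip is steep.
\end{lemma}

\begin{proof}
Suppose that such an edge $(u,v)$ is gentle, with $\Delta=x_v-x_u>0$. An
empty square containing $u$ and $v$ meets the horizontal lines through $a$
and $b$. So Lemma~\ref{le:level} applies to $(u,a)$ and to $(v,b)$. The sum
$d_y(a,u)+d_y(v,b)$ equals $d_y(u,v)+y$ if $u$ is high and $d_y(u,v)-y$ if
$u$ is low, so it is at most $\Delta+y$. Therefore
\[
d_T(a,b)\le w(a,u)+w(v,b)+\sqrt2\,\Delta
\le(1+\sqrt2)(x-\Delta)+(\Delta+y)+\sqrt2\,\Delta=w(a,b),
\]
contrary to~\eqref{eq:counter}.
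\end{proof}

\begin{figure}[t]
\begin{center}
\begin{tikzpicture}[pt/.style={fill,circle,inner sep=1.6pt}]
\begin{scope}
\draw[dashed] (0,0) rectangle (2.4,2.4);
\draw (1.2,0.6) rectangle (3,2.4);
\draw[dotted] (0,0.6) -- (3.5,0.6);
\node at (0.3,2.1) {$S$};
\node at (1.5,0.9) {$Q$};
\node[pt,label=90:$p$] (p) at (2,2.4) {};
\node[pt,label=0:$c$] (c) at (3,1.6) {};
\node[pt,label=-90:$q$] at (3.5,0.6) {};
\draw[thick] (p) -- (c);
\node at (1.7,-0.9) {a)};
\end{scope}
\begin{scope}[xshift=5cm]
\fill[black!12] (-0.3,0.5) rectangle (3.5,0.8);
\draw[dashed] (0,0) rectangle (1.6,1.6);
\draw (0.6,0) rectangle (3,2.4);
\node at (0.28,1.15) {$S$};
\node at (2.7,2.1) {$S'$};
\node[pt,label=135:$h$] (h) at (0.6,1.6) {};
\node[pt,label=-90:$l$] at (1.3,0) {};
\node[pt,label=90:$c$] (c) at (2,2.4) {};
\draw[thick] (h) -- (c);
\node at (1.6,-0.9) {b)};
\end{scope}
\begin{scope}[xshift=10cm]
\fill[black!12] (-0.3,0.5) rectangle (3.5,0.8);
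\draw[dashed] (0,0) rectangle (2.4,2.4);
\draw (0.7,0) rectangle (3.1,2.4);
\draw[dotted,thick] (1.5,0) rectangle (3.1,1.6);
\node at (0.3,2.1) {$S$};
\node at (1.0,1.9) {$S'$};
\node at (1.85,1.25) {$S''$};
\node[pt,label=90:$h$] (h) at (1.4,2.4) {};
\node[pt,label=-90:$l$] at (2,0) {};
\node[pt,label=0:$c$] (c) at (3.1,1.6) {};
\draw[thick] (h) -- (c);
\node at (1.6,-0.9) {c)};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{a) One step in Lemma~\ref{le:level}. b), c) The point $c$ replaces
the anchor $h$ in Lemma~\ref{le:advance}; in b), $S''=S'$. The shaded band
lies between the ordinates of $a$ and $b$.}
\label{fi:moves}
\end{figure}

\begin{proofof}{Theorem~\ref{th:main}}
By Lemma~\ref{le:advance}, the values $x_h+x_l$ over anchored squares form a
nonempty set with no largest element. This is impossible, since $P$ is
finite.
\end{proofof}

Only Lemma~\ref{le:advance} is left to prove.

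\medskip
\begin{proofof}{Lemma~\ref{le:advance}}
Grow a square with SW corner $a$ until it contains a second point $h$ of
$P$. It is empty, its side length is at most $x$, and $x_h,y_h>0$. If
$h\in R(a,b)$, then $d_\infty(h,b)<x$, and \eqref{eq:ind} gives
$d_T(a,b)\le d_1(a,h)+d_1(h,b)+\sqrt2\,x=w(a,b)$, contrary
to~\eqref{eq:counter}. So $h$ is high. By Lemma~\ref{le:steep}, $(a,h)$ is
steep, so $h$ is on the N side. With $l=a$ and $s=t=y_h$,
inequality~\eqref{eq:anchor} reads $d_T(a,h)\le x_h+y_h$, which holds
by~\eqref{eq:edge}. This square is anchored.

Now let $S$ be any anchored square, with $h,l,s,t$ as in the definition.
Slide it east until its W side passes through an anchor. Then inflate it,
keeping the SW corner fixed if this anchor is $h$, and the NW corner if it
is $l$. Both anchors stay on the boundary throughout. Stop the motion as
soon as a point $c\in P\setminus\{h,l\}$ lies on the N, E or S side. This
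happens at the latest when the E side reaches $b$.

Let $S'$ be the final square and $t'\ge t$ the abscissa of its E side. The W
side never moves west. So $S'$ is empty, lies in the strip, and has side
length at most $s+(t'-t)$. It contains $h$, $l$ and $c$, so $c$ is adjacent
to both anchors. As $c$ shares no coordinate with an anchor, one of the
following holds in $S'$:
\begin{itemize}
\item[(i)] $c$ is on the E side, and $x_c=t'$ exceeds both $x_h$ and $x_l$;
\item[(ii)] $c$ is on the N side, $h$ is below it on the W side, and $l$ is
on the S side; or $c$ is on the S side, $l$ is above it on the W side, and
$h$ is on the N side.
\end{itemize}

\noindent\textbf{Case 1: $c$ is middle.}
Then (i) holds, and $d_1(h,c)+d_1(l,c)=2x_c-x_h-x_l+s$. We add the lengths
of the routes to $c$ through $h$ and through $l$, and
use~\eqref{eq:anchor}:
\[
2\,d_T(a,c)\le d_T(a,h)+d_T(a,l)+2x_c-x_h-x_l+s\le2t+2x_c\le4x_c.
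\]
Lemma~\ref{le:level} applies to $c$, $b$ and $S'$. Since $c\in R(a,b)$, we
get $d_T(a,b)\le2x_c+w(c,b)\le w(a,b)$, contrary to~\eqref{eq:counter}. So
this case does not occur.

\medskip
\noindent\textbf{Case 2: $c$ is high or low.}
Let $p=h$ if $c$ is high and $p=l$ if $c$ is low. In both (i) and (ii) we
have $x_c>x_p$. Replace the anchor $p$ by $c$, call the new pair $h',l'$,
and put
\[
s'=y_{h'}-y_{l'},\qquad S''=[t'-s',t']\times[y_{l'},y_{h'}].
\]
The square $S''$ lies in $S'$, so it is empty and inside the strip. It
contains $h'$ and $l'$: in (ii) because $S''=S'$, and in (i) because
$x_c=t'$ and the edge $(h',l')$ is steep by Lemma~\ref{le:steep}
(Figure~\ref{fi:moves}b,c).

We check~\eqref{eq:anchor} for $S''$. Its right-hand side has increased by
$(x_c-x_p)+2(t'-t)$. Since $(p,c)$ is an edge and $d_y(p,c)=|s'-s|$, its
left-hand side has increased by at most
\[
(x_c-x_p)+|s'-s|+(s'-s)=(x_c-x_p)+2\max\{0,s'-s\}.
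\]
Finally, $s'-s\le t'-t$ because $S''\subseteq S'$. So $S''$ is anchored, and
$x_{h'}+x_{l'}>x_h+x_l$.
\end{proofof}

\section{Conclusion and perspectives}

The proof of Theorem~\ref{th:main} uses edge lengths only
through~\eqref{eq:edge}, and the value of $\sqrt2$ only through
$2\le1+\sqrt2$, in Case~1. So let $\kappa\ge1$, and give the edges of $T$
any nonnegative lengths that are bounded by both $d_1$ and
$\kappa\,d_\infty$. The same proof, with $\kappa$ in place of $\sqrt2$,
shows that
\begin{equation}\label{eq:kappa}
d_T(a,b)\le d_1(a,b)+\kappa\,d_\infty(a,b)\qquad\text{for all }a,b\in P.
\end{equation}
This contains the upper bounds of van Renssen, Sha, Sun and
Wong~\cite{RSSW23} for rectangles and of Bose, De~Carufel and
Njoo~\cite{BDN23} for parallelograms. As in~\cite{BDN23}, we use coordinates
along the sides of the shape.

\begin{corollary}[\cite{RSSW23,BDN23}]\label{co:para}
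Consider a parallelogram with side ratio $A\ge1$ and angle $\theta\le\pi/2$,
and let $D=\sqrt{1+A^2+2A\cos\theta}$. If no two points of $P$ lie on a line
parallel to one of its sides, then the Delaunay graph of $P$ defined by this
parallelogram has stretch factor at most
\[
\frac{\sqrt{2D\,(D+A+\cos\theta)}}{\sin\theta}.
\]
\end{corollary}

\begin{proof}
Take as a basis two sides of the parallelogram, scaled to lengths $1/A$ and
$1$. In these coordinates the graph is an $L_\infty$-Delaunay triangulation.
Its original edge lengths are at most $d_1$ and at most $\kappa\,d_\infty$,
where $\kappa=D/A\ge1$ is the length of the longer diagonal.

Let $X$ and $Y$ be the Euclidean lengths of the two components of $b-a$. The
Euclidean distance from $a$ to $b$ is at least
$\rho=\sqrt{X^2+Y^2-2XY\cos\theta}$. By~\eqref{eq:kappa}, $d_T(a,b)$ is at
most $\alpha X+\beta Y$ for $(\alpha,\beta)=(A+D,\,1)$ or for
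$(\alpha,\beta)=(A,\,1+D/A)$. The Cauchy--Schwarz inequality gives
\[
\alpha X+\beta Y\le
\frac{\sqrt{\alpha^2+\beta^2+2\alpha\beta\cos\theta}}{\sin\theta}\;\rho .
\]
The two pairs have the same product. The first has the smallest entry, so it
gives the larger value, and for it
$\alpha^2+\beta^2+2\alpha\beta\cos\theta=2D(D+A+\cos\theta)$.
\end{proof}

Our argument depends on the fact that a square can slide while keeping its
contacts on two opposite sides. A regular hexagon can do the same. We do not
know whether an analogue of Lemma~\ref{le:level} would shorten the proof
in~\cite{DPT17}, or give tight bounds for regular polygons with more sides.

\end{document}
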